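# The semiclassical expansion of Liouville theory to all orders, with factorial remainder bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin, Rhodes and Vargas determined the Liouville partition function in the semiclassical limit $\gamma\to0$ up to a factor $1+o(1)$. We determine it up to a factor $1+O(e^{-c/\gamma^2})$. The free energy has an expansion to all orders in $\gamma^2$, with $n$-th remainder at most $C^{n+1}n!\,\gamma^{2n}$. The result holds for log-correlated fields in any dimension, with conical singularities, and on closed surfaces of any genus. We also show that the factor $n!$ in the general theorem is optimal.

## 1. Introduction

Throughout, $\hbar=\gamma^2$.

### 1.1 Known results

Let $X$ be the Dirichlet free field on the unit disc $\mathbb D$, with covariance $G(x,y)\sim\log\frac1{|x-y|}$, and let
$$e^{\gamma X}dx=(1-|x|^2)^{\hbar/2}:\!e^{\gamma X}\!:dx .$$
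Fix $\Lambda>0$ and finitely many distinct points $z_i$ (possibly none) with weights $\chi_i<2$. Put $H=\sum_i\chi_iG(\cdot,z_i)$, $\mu=\Lambda/\hbar$ and
$$Z_{\mu,\gamma}=\mathbb E\exp\Big(-4\pi\mu\int_{\mathbb D}e^{H}e^{\gamma X}dx\Big).$$
Write $\mathbb E_{\mu,\gamma}$ for the corresponding tilted expectation. Let $U$ solve $\Delta U=8\pi^2\Lambda e^U-2\pi\sum_i\chi_i\delta_{z_i}$ with zero boundary values.

The main result of Lacoin, Rhodes and Vargas [1, Theorems 3.1 and 4.1] is
$$Z_{\mu,\gamma}=e^{-A_0/\hbar-A_1}(1+o(1)),\tag{1}$$
where $A_0$ is the classical action and $A_1$ is the one-loop term. They deduce Gaussian fluctuations and a large deviation principle.

The same authors proved the analogue of (1) on the sphere [2]. Cerclé [3] extended it to compact surfaces, including those with boundary. Gordina, Kopfer and Sturm [4] obtained the limit and the Gaussian fluctuations in even dimensions. All these results stop at one loop.

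Higher orders were studied as formal series by Takhtajan and Teo [5]. For the polynomial $\Phi^4_2$ model, Gess, Seong and Tsatsoulis [6] proved a low-temperature asymptotic expansion. For Liouville theory I know of no rigorous expansion beyond one loop, except where an exact formula such as DOZZ is available.

### 1.2 New results

Call a function $F$ on $(0,\hbar_0)$ *Gevrey* if there are numbers $F_k$ and $C$ such that
$$\Big|F(\hbar)-\sum_{k<n}F_k\hbar^k\Big|\le C^{n+1}n!\,\hbar^n\qquad\text{for all }n\ge0,\ 0<\hbar<\hbar_0 .$$
Taking $n=\lfloor1/(C\hbar)\rfloor$ leaves an error $O(e^{-c/\hbar})$.

We use the standard closure properties. Gevrey functions form an algebra containing every $O(e^{-c/\hbar})$ function. This algebra is stable under $F\mapsto(F-F_0)/\hbar$ and under composition with functions holomorphic near $F_0$.

**Theorem A.** *The function $-\hbar\log Z_{\mu,\gamma}$ is Gevrey. In particular, if $A_k$ are its coefficients, then for some $c,c'>0$,*
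$$Z_{\mu,\gamma}=\exp\Big(-\sum_{k\le c'/\gamma^2}A_k\gamma^{2k-2}\Big)\big(1+O(e^{-c/\gamma^2})\big).$$
*Let $\nu=4\pi\Lambda e^Udx$, let $\mathcal G$ be the Dirichlet kernel of $2\pi(-\Delta+8\pi^2\Lambda e^U)^{-1}$, and let $\Theta(x)=\lim_{y\to x}(\mathcal G(x,y)+\log|x-y|)$. The first new coefficient is*
$$A_2=\frac18\int\Theta^2d\nu-\iint\Big(\frac18\Theta(x)\mathcal G(x,y)\Theta(y)+\frac1{12}\mathcal G(x,y)^3\Big)\nu(dx)\nu(dy).$$
*Moreover, let $j\in L^2(\mathbb D)$ be real. Every real $z_0$ has a complex neighbourhood, independent of small $\gamma$, on which $z\mapsto\mathbb E_{\mu,\gamma}[e^{zX(j)/\gamma}]$ has no zeros and $\hbar$ times its logarithm is uniformly Gevrey. The $n$-th cumulant of $X(j)$ is at most $C^nn!\,\gamma^{n-2}$ in absolute value.*

Theorem A follows from a general result. Let $(S,\sigma)$ be a standard Borel probability space. Write $\langle f,g\rangle=\int fg\,d\sigma$, without complex conjugation. Let $\mathcal O$ be the complex Orlicz space with norm
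$$\|f\|=\sup_{p\ge1}p^{-1}\|f\|_{L^p(\sigma)},$$
and put
$$B_r=\{f\in\mathcal O:\|f\|<r\},\qquad D_r=\{f\in B_r:\|\operatorname{Im}f\|_\infty<r\}.$$
Expanding the exponential gives $\int\exp\big(|f|/(2e\|f\|)\big)d\sigma\le2$.

Let $G$ be a real symmetric Borel kernel, positive semidefinite on $L^2(\sigma)$. Write $G_x=G(x,\cdot)$ and $G\rho(x)=\langle G_x,\rho\rangle$. We assume
$$\sup_x\|G_x\|\le K.\tag{H}$$
This holds if $|G(x,y)|\le C(1+\log_+\frac1{d(x,y)})$ and balls of radius $\epsilon$ have mass at most $C\epsilon^\alpha$ for some $\alpha>0$. No pointwise positivity of $G$ is needed.

Let $X$ be a centred Gaussian field with covariance $G$, and let $M=\,:\!e^{\gamma X}\!:\sigma$ be its multiplicative chaos, for small $\gamma$. We use the standard Girsanov identity (see [7]): for $F\ge0$,
$$\mathbb E\int F(x,M)\,M(dx)=\int\mathbb E\,F(x,e^{\hbar G_x}M)\,\sigma(dx).\tag{2}$$
This is the only property of $M$ used in the proof of the next theorem. Define
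$$Z(t,f)=\mathbb E\exp\big(-tM(e^f)/\hbar\big).$$

**Theorem B.** *Assume (H) and fix $t_0>0$. There are $r,C,\hbar_0>0$ and a complex neighbourhood $T$ of $[0,t_0]$, depending only on $K$ and $t_0$, and holomorphic functions $a_k$ on $T\times B_r$ with $|a_k|\le C^{k+1}k!$, such that the following holds. For $0<\hbar<\hbar_0$, $t\in[0,t_0]$ and $f\in D_r$, we have $Z(t,f)\ne0$ and*
$$\Big|-\hbar\log Z(t,f)-\sum_{k<n}a_k(t,f)\hbar^k\Big|\le C^{n+1}n!\,\hbar^n\qquad(n\ge0).$$
*The logarithm is the branch continuous in $t$ that vanishes at $t=0$.*

**Theorem C (optimality).** *Suppose also that $G\ge0$, and that $G\ge g_0>0$ on $S_0\times S_0$ for some set with $\sigma(S_0)>0$. Then for almost every $t>0$,*
$$0<\limsup_{k\to\infty}\big(|a_k(t,0)|/k!\big)^{1/k}<\infty .$$

This applies to the disc, with any insertions as above and the Wick-normalised interaction $:\!e^{\gamma X}\!:$. The series then diverges for almost every $\Lambda$, and the $n!$ in Theorem B cannot be improved.

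**Theorem D (closed surfaces).** *Assume (H). Let $s_0>0$, $s_1\in\mathbb R$, $s=s_0/\hbar+s_1$, and let $\ell\in\mathcal O$ be real. Then $\hbar\log\mathbb E[M(e^{\hbar\ell})^{-s}]$ is Gevrey.*

To apply this, take a closed surface of Euler characteristic $\mathsf e$ with a constant curvature metric. The Liouville correlation function with weights $\chi_i/\gamma$ is an explicit factor times such a moment [2, 8]. Here $G$ is the mean-zero Green function, $\sigma\propto e^{\sum\chi_iG_{z_i}}\,d\mathrm{vol}$, $\ell$ is bounded, $s_0=\sum\chi_i-2\mathsf e$ and $s_1=-\mathsf e/2$. So Theorem D covers the whole range $\chi_i<2$, $\sum\chi_i>2\mathsf e$.

I do not prove Borel summability, and cusps ($\chi_i=2$) are not covered.

### 1.3 Method

By (2), $Z$ solves a linear equation relating its derivative at $f$ to its values at $f+\hbar G_x$. We construct a holomorphic solution up to an exponentially small error. A contraction, iterated about $1/\hbar$ times, then shows that $Z$ is close to it.

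Improving an a priori bound through an exact identity is the strategy of loop equations in random matrix theory, as in [9]. Iterating Cauchy estimates on shrinking domains is borrowed from averaging theory (Nekhoroshev, Neishtadt). We also use Mayer's expansion over connected graphs.

In Sections 2–5, constants depend only on $K$ and $t_0$. The symbol $\partial_g$ denotes the derivative in $f$ in the direction $g$.

## 2. The classical equation

Let $\mathfrak B$ be the space of bounded Borel functions with the supremum norm. By (H), $G$ maps $L^2$ to $\mathfrak B$ with norm at most $2K$.

For bounded $\rho\ge0$, the operator $1+G\rho:w\mapsto w+G(\rho w)$ on $\mathfrak B$ has inverse $1-G\rho^{1/2}(1+\rho^{1/2}G\rho^{1/2})^{-1}\rho^{1/2}$. Hence
$$\|(1+G\rho)^{-1}\|\le1+2K\|\rho\|_\infty.\tag{3}$$

**Lemma 1.** *Let $\mathcal U$ be the $\delta$-neighbourhood in complex $L^2$ of the constants in $[0,t_0]$. For some $\delta>0$ there is a bounded holomorphic map $V:\mathcal U\to\mathfrak B$, real on real functions, with $V(h)=G(he^{-V(h)})$.*

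*Proof.* For $h\ge0$ there is at most one real bounded solution. Indeed, two solutions $v,v'$, with $\rho=he^{-v}$ and $\rho'=he^{-v'}$, satisfy
$$0\le\langle\rho-\rho',G(\rho-\rho')\rangle=\langle\rho-\rho',v-v'\rangle\le0 .$$
This forces $\rho=\rho'$, and then $v=v'$.

For $h=t\in(0,t_0]$, a real solution satisfies $\int\rho\log(\rho/t)\,d\sigma=-\langle\rho,G\rho\rangle\le0$. Hence $\int\rho\log(1+\rho)\,d\sigma\le C$. Apply $ab\le a\log(1+a)+e^b$ with $a=\rho$ and $b=|G_x|/(2eK)$ to get $\|v\|_\infty\le C$.

By (3), the holomorphic implicit function theorem applies at each such solution, with uniform radius and bounds. Starting from $v=0$ at $t=0$, we reach $t_0$ in finitely many steps. The local solutions agree on overlaps by uniqueness and analytic continuation. ∎

Put $P(h)=he^{-V(h)}$. After shrinking $\delta$, the map $P:\mathcal U\to L^2$ is Lipschitz.

Fix a small $r_0\in(0,1)$ and let $T$ be the $r_0$-neighbourhood of $[0,t_0]$ in $\mathbb C$. Since $\|f^k\|_2\le(2k\|f\|)^k$, we may assume that $(t,f)\mapsto te^f$ is a holomorphic Lipschitz map from $T\times B_{4r_0}$ into $\mathcal U$. Define
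$$\rho_0=P(te^f),\qquad a_0(t,f)=\langle\rho_0,1\rangle+\tfrac12\langle\rho_0,G\rho_0\rangle .$$
Differentiating $\rho_0=te^{f-G\rho_0}$ gives $\partial_g\rho_0=\rho_0(g-G\partial_g\rho_0)$. Therefore
$$\partial_ga_0=\langle\rho_0,g\rangle,\qquad t\partial_ta_0=\langle\rho_0,1\rangle.\tag{4}$$

## 3. An a priori bound

**Lemma 2.** *For small $\hbar$, every positive $\rho\in L^2$ and every $\lambda\in\mathbb R$,*
$$\hbar\log\mathbb E\exp\big(-M(\rho e^{\lambda+G\rho})/\hbar\big)\le-(1+\lambda)\langle\rho,1\rangle-\tfrac12\langle\rho,G\rho\rangle+C\hbar\|\rho\|_2^2 .$$

*Proof.* For integrable $h\ge0$ let $\Phi(h)=\log\mathbb Ee^{-M(h)/\hbar}$. Then $-\langle h,1\rangle/\hbar\le\Phi(h)\le0$. Jensen's inequality gives
$$\Phi(h')\ge\Phi(h)-\hbar^{-1}\langle p_h,h'-h\rangle,\tag{5}$$
where $p_h$ is the bounded density of the mean of $M$ under the law tilted by $e^{-M(h)/\hbar}$.

Let $G^\hbar$ be the kernel $(e^{\hbar G(x,y)}-1)/\hbar$, and take $h=\rho\exp(\lambda+G\rho-G^\hbar\rho)$. Note that $\log(h/\rho)$ is bounded. Expand the first factor in $1=\mathbb E[e^{M(h)/\hbar}e^{-M(h)/\hbar}]$ and apply (2) repeatedly. All terms are nonnegative, and we obtain
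$$1=\sum_{n\ge0}\frac1{n!\,\hbar^n}\int\prod_ih(x_i)\,\exp\Big(\hbar\sum_{i<j}G(x_i,x_j)+\Phi\big(he^{\hbar\sum_iG_{x_i}}\big)\Big)d\sigma^{n}.$$
Let $\mathbf E$ be expectation for a Poisson process $(x_i)$ of intensity $\rho\sigma/\hbar$. The identity reads
$$e^{-\langle\rho,1\rangle/\hbar}=\mathbf E\exp\Big(\sum_i\log\frac h\rho(x_i)+\hbar\sum_{i<j}G(x_i,x_j)+\Phi\big(he^{\hbar\sum_iG_{x_i}}\big)\Big).$$
The argument of $\Phi$ has mean $he^{G^\hbar\rho}=\rho e^{\lambda+G\rho}$. By Jensen's inequality and (5),
$$-\langle\rho,1\rangle\ge\lambda\langle\rho,1\rangle-\langle\rho,(G^\hbar-G)\rho\rangle+\tfrac12\langle\rho,G\rho\rangle+\hbar\,\Phi(\rho e^{\lambda+G\rho}).$$
Finally, $\|G^\hbar-G\|_{L^2(\sigma\otimes\sigma)}\le C\hbar$ by (H). ∎

## 4. Approximate solutions

Let $t\ge0$, let $f\in D_r$ with $r$ small, and let $g\in\mathcal O$ have bounded imaginary part. Then $|e^{-tM(e^f)/\hbar}|\le1$. Dominated convergence and (2) give the basic equation
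$$\hbar\,\partial_gZ(t,f)=-t\int g(x)e^{f(x)}Z(t,f+\hbar G_x)\,\sigma(dx).\tag{6}$$

For a function $W$ of $(t,f,\hbar)$, define
$$q_W(f)(x)=t\exp\Big(f(x)-\int_0^1\partial_{G_x}W(f+s\hbar G_x)\,ds\Big).$$
The integral equals $(W(f+\hbar G_x)-W(f))/\hbar$. So $e^{-W/\hbar}$ solves (6) exactly when $\partial_gW=\langle q_W,g\rangle$. In the rest of this section $\hbar$ is complex.

**Proposition 3.** *There are $\kappa,C>0$ such that for every $N\ge1$ there is a holomorphic function $W_N$ on $T\times B_{r_0}\times\{|\hbar|<\kappa/N\}$ with these properties.*

1. *$|W_N|\le C|t|$, $W_N|_{\hbar=0}=a_0$, and $t\partial_tW_N=\partial_1W_N$, where $1$ is the constant function.*
2. *For $k\le N$, the coefficient $a_k$ of $\hbar^k$ in $W_N$ does not depend on $N$.*
3. *For $f\in B_{r_0/2}$ and $g\in\mathcal O$, we have $\|q_{W_N}\|_2\le C|t|$ and*
$$|\partial_gW_N-\langle q_{W_N},g\rangle|\le C|t|\,\|g\|\,(N|\hbar|/\kappa)^{N+1}.$$

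*Proof.* **Construction.** For an $L^2$-valued function $\rho$ of $f$, put
$$(\mathcal K\rho)(f)(x)=\int_0^1\langle G_x,\rho(f+s\hbar G_x)-\rho(f)\rangle\,ds .$$
Suppose that $\rho$ is holomorphic on $B_u$ and $K|\hbar|<\delta$. The Schwarz lemma for $z\mapsto\rho(f+zG_x)-\rho(f)$ gives
$$\sup_{B_{u-\delta}}\|\mathcal K\rho\|_\infty\le\frac{4K^2|\hbar|}\delta\sup_{B_u}\|\rho\|_2.\tag{7}$$
Define recursively
$$b_0=0,\qquad\rho_n=P(te^{f-b_n}),\qquad b_{n+1}=\mathcal K\rho_n .$$
Take $\delta=r_0/N$ and $|\hbar|<\kappa/N$. By (7), the Lipschitz bounds and induction,
$$\|b_{n+1}-b_n\|_\infty\le(C_1N|\hbar|)^{n+1}\quad\text{on }B_{3r_0-(n+1)\delta},\qquad0\le n\le N.\tag{8}$$
Here $\kappa$ is chosen with $C_1\kappa\le r_0/2$ and $K\kappa\le r_0/4$. Then $\|b_n\|_\infty\le r_0$ throughout, so each step is defined. All the balls in (8) contain $B_{r_0}$.

The same induction shows that these functions are holomorphic. They are also jointly Borel in all variables, including $x$, when $f$ carries the Borel structure of $L^1$.

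Set
$$W_N(t,f,\hbar)=\int_0^t\langle\rho_N(\tau,f,\hbar),1\rangle\,\frac{d\tau}\tau .$$
We have $\|\rho_N\|_2\le C|t|$, and $\rho_N=\rho_0$ at $\hbar=0$. By induction, $\rho_N(te^c,f)=\rho_N(t,f+c)$ for small constants $c$. Together with (4), this gives property 1. Property 2 follows from (8).

Cauchy's estimate gives $\|q_{W_N}\|_2\le C|t|$ and bounds the residual in property 3 by $C|t|\|g\|$. By the Schwarz lemma, it remains to show that the residual is $O(\hbar^{N+1})$ at $\hbar=0$.

**Order of vanishing.** Consider the formal power series in $t$
$$\mathcal Z=\sum_{n\ge0}\frac{(-t/\hbar)^n}{n!}\int e^{\sum_if(x_i)+\hbar\sum_{i<j}G(x_i,x_j)}d\sigma^n .$$
It satisfies (6) term by term. Mayer's formula gives $\mathcal W:=-\hbar\log\mathcal Z=\sum_{n\ge1}w_nt^n$, where
$$w_n=\frac{(-\hbar)^{1-n}}{n!}\int e^{\sum_if(x_i)}\sum_{\mathsf g}\prod_{ij\in\mathsf g}\big(e^{\hbar G(x_i,x_j)}-1\big)\,d\sigma^n\tag{9}$$
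and $\mathsf g$ runs over connected simple graphs on $\{1,\dots,n\}$. Such a graph has at least $n-1$ edges. So, by (H) and Hölder's inequality, each $w_n$ is holomorphic near $(f,\hbar)=(0,0)$.

Put $\varrho=q_{\mathcal W}$. Then $\partial_g\mathcal W=\langle\varrho,g\rangle$. It follows that $t\partial_t\mathcal W=\langle\varrho,1\rangle$ and
$$\varrho=t\exp(f-G\varrho-\mathcal K\varrho).\tag{10}$$
On the other hand, by construction,
$$\rho_N=t\exp(f-G\rho_N-\mathcal K\rho_N)\,e^{b_{N+1}-b_N}.$$
By (8), $\rho_N$ therefore solves (10) modulo $\hbar^{N+1}$.

Equation (10) expresses the coefficient of $t^n$ through lower coefficients, by operations that preserve congruence modulo $\hbar^{N+1}$. By induction on $n$, the $t^n$ coefficients of $\rho_N$ and $\varrho$ are congruent for $f$ near $0$. Hence
$$[t^n]W_N\equiv w_n\pmod{\hbar^{N+1}}\qquad\text{for all }n.\tag{11}$$
Since $\mathcal W$ has zero residual, the coefficient of $t^n\hbar^k$ in the residual of $W_N$ vanishes for $k\le N$ and $f$ near $0$. The identity theorem, first in $f$ and then in $t$, shows that the coefficient of $\hbar^k$ vanishes on all of $T\times B_{r_0/2}$. ∎

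Cauchy's estimate for $W_k$ and the Schwarz lemma for $W_N$ give
$$|a_k|\le C(k/\kappa)^k,\qquad|W_N-a_0|\le CN|\hbar|.\tag{12}$$

## 5. Proof of Theorem B

Now $\hbar>0$ and $t\in[0,t_0]$. We will choose $r$ small, and then $\hbar$ small in terms of $r$. **The constants $C$ and $L$ in Steps 1–3 do not depend on $r$ or $\hbar$.** Put
$$N=\lfloor r^2/\hbar\rfloor,\qquad W=W_N,\qquad q=q_W,\qquad R(f)=Z(t,f)\,e^{W(t,f,\hbar)/\hbar}.$$
We show that $R$ is exponentially close to $1$.

**Step 1: a crude bound.** Let $f\in D_{3r}$ and $f'=\operatorname{Re}f+\log\cos\operatorname{Im}f$, so that $e^{f'}=\operatorname{Re}e^f$. Lemma 2 with $\rho=P(te^{f'})$ and $\lambda=0$ gives
$$|Z(t,f)|\le Z(t,f')\le Ce^{-a_0(t,f')/\hbar}.$$
Since $a_0$ is bounded, holomorphic and real on real functions, $\operatorname{Re}a_0(t,f)-a_0(t,f')=O(r^2)$. By (12), $W-a_0=O(r^2)$. Hence
$$|R|\le e^{Cr^2/\hbar}\quad\text{on }D_{3r}.\tag{13}$$

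**Step 2: the equation for $R$.** For $f\in D_{2r}$ and $u\le2r$, define
$$d(f)(x)=\frac{R(f+\hbar G_x)-R(f)}\hbar,\qquad m(u)=\sup_{f\in D_u}\|d(f)\|_\infty .$$
By (13), $m(2r)\le2\hbar^{-1}e^{Cr^2/\hbar}$. Equation (6) becomes
$$\partial_gR+\langle qd,g\rangle=\hbar^{-1}\big(\partial_gW-\langle q,g\rangle\big)R .$$
By Proposition 3 and (13), the right side has modulus at most $Ct\|g\|\,\hbar^{-1}(e^Cr^2/\kappa)^{r^2/\hbar}$. Put $\eta=e^{-r^2/\hbar}$. For small $r$, and then small $\hbar$, we obtain
$$|\partial_gR+\langle qd,g\rangle|\le t\eta\|g\|\quad\text{on }D_{2r},\tag{14}$$
and consequently
$$|\partial_gR|\le Ct\big(m(u)\|g\|_2+\eta\|g\|\big)\quad\text{on }D_u.\tag{15}$$

**Step 3: contraction.** We claim that for a large constant $L$,
$$m(u-2L^2\hbar)\le\tfrac12m(u)+C\eta\qquad(r\le u\le2r).\tag{16}$$
We know that $R$ is holomorphic in bounded directions, but $G_x$ is unbounded. We therefore split $G_x=G_x'+G_x''$, with $G_x'=G_x\mathbf 1_{|G_x|\le L}$. Then
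$$\|G_x''\|\le K,\qquad\|G_x''\|_2\le\|G_x\|_4^2/L\le C/L .$$
Assume $L^2\ge K$. Let $f\in D_{u-2L^2\hbar}$, and put $f_s=f+s\hbar G_x$ for $s\in[0,1]$. By (15),
$$|\partial_{G_x''}R(f_s)-\partial_{G_x''}R(f)|\le Cm(u)/L+C\eta .$$

For complex $|z|\le L\hbar$, all the points $f_s+zG_x'$ lie in $D_u$. The function
$$z\mapsto R(f_s+zG_x')-R(f+zG_x')$$
is holomorphic on this disc. Integrating (15) in the real direction $G_x$ bounds it by $C\hbar(m(u)+\eta)$. Cauchy's estimate at $z=0$ gives
$$|\partial_{G_x'}R(f_s)-\partial_{G_x'}R(f)|\le C(m(u)+\eta)/L .$$

Now $d(f)(x)=\int_0^1\partial_{G_x}R(f_s)\,ds$. Combining the last two bounds with (14) for $g=G_x$, we get
$$\|d(f)+G(q(f)d(f))\|_\infty\le Cm(u)/L+C\eta.\tag{17}$$

By (4), (12) and Cauchy's estimate, $\partial_{G_x}W(f_s)=V(t)(x)+O(r)$, uniformly in $x$ and $s$. Hence $\|q(f)-P(t)\|_2\le Cr$. The function $P(t)$ is bounded and nonnegative. So for small $r$, (3) and a Neumann series show that $1+Gq(f)$ has inverse of norm at most $C$. Thus (17) implies (16) when $L$ is large.

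**Step 4: iteration.** Apply (16) $\lfloor r/(2L^2\hbar)\rfloor$ times, starting from $u=2r$. This gives
$$m(r)\le\frac4\hbar\exp\Big(\frac{Cr^2}\hbar-\frac{r\log2}{2L^2\hbar}\Big)+2C\eta .$$
Fix $r$ so small that the term linear in $r$ dominates and $er^2/\kappa\le\frac12$. Then $m(r)\le Ce^{-c/\hbar}$.

Since $t\partial_tR=\partial_1R$, (15) gives $|\partial_tR|\le Ce^{-c/\hbar}$ on $D_r$. At $t=0$ we have $R=1$. Therefore
$$Z(t,f)=e^{-W_N/\hbar}\big(1+O(e^{-c/\hbar})\big)\qquad(t\in[0,t_0],\ f\in D_r).\tag{18}$$
In particular $Z\neq0$.

**Step 5: the remainders.** By Cauchy's estimate, $W_N$ differs from $\sum_{k\le N}a_k\hbar^k$ by at most $C(r^2/\kappa)^{N+1}$. So, after decreasing $c$, for every $n$,
$$\Big|-\hbar\log Z-\sum_{k\le N}a_k\hbar^k\Big|\le Ce^{-c/\hbar}\le Cn!\,(\hbar/c)^n .$$
It remains to move the truncation point. By (12), $|a_k|\hbar^k\le Cu_k$ with $u_k=(k\hbar/\kappa)^k$.

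- If $n\le N$, use $u_{k+1}/u_k\le er^2/\kappa\le\frac12$ for $k<N$. This gives $\sum_{k=n}^Nu_k\le2u_n$.
- If $n>N$, then $n\hbar>r^2$, so $\sum_{N<k<n}u_k\le n(n\hbar/r^2)^n$.

Since $n^n\le e^nn!$, both sums are at most $C^{n+1}n!\,\hbar^n$. This proves Theorem B. ∎

## 6. The first coefficients and the proof of Theorem A

Let $t>0$, let $f$ be real, and put $\rho=P(te^f)$. The Cameron–Martin shift by $-G\rho/\gamma$, as in [1], gives $Z=e^{-a_0/\hbar}\,\mathbb Ee^{-Y}$, where
$$Y=\frac{M(\rho)-\langle\rho,1\rangle-\gamma\langle X,\rho\rangle}\hbar=\sum_{n\ge2}\gamma^{n-2}Y_n,\qquad Y_n=\frac{\langle:\!X^n\!:,\rho\rangle}{n!}.$$
By (H), $\mathbb EY_n^2\le C^n$. By hypercontractivity, the series converges in any given $L^p$ for small $\gamma$.

The variable $Y$ is linear in $\rho$. So the same shift and Lemma 2, applied to $p\rho$, give $\mathbb Ee^{-pY}\le e^{Cp^2}$ for $p>0$. Taylor's formula and Hölder's inequality now yield
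$$\mathbb Ee^{-Y}=\mathbb E\big[e^{-Y_2}\big(1-\gamma Y_3+\hbar(\tfrac12Y_3^2-Y_4)\big)\big]+O(\gamma^3).$$

Under the weight $e^{-Y_2}$, the field is centred Gaussian with covariance $\mathcal G=(1+G\rho)^{-1}G$. The diagonal of $\mathcal G-G$ is $\theta(x)=-\langle G_x,\rho\,\mathcal G_x\rangle$. Changing the Wick ordering, $:\!X^3\!:\;=\;:\!X^3\!:_{\mathcal G}+\,3\theta X$, and $:\!X^4\!:$ has mean $3\theta^2$. Hence
$$a_1=\tfrac12\log{\det}_2(1+\rho^{1/2}G\rho^{1/2}),$$
$$a_2=\tfrac18\langle\rho,\theta^2\rangle-\tfrac18\langle\rho\theta,\mathcal G(\rho\theta)\rangle-\tfrac1{12}\iint\mathcal G(x,y)^3\rho(x)\rho(y)\,d\sigma^2,\tag{19}$$
where $\det_2$ is the Carleman–Fredholm determinant.

*Proof of Theorem A.* Take
$$\sigma\propto e^Hdx,\qquad t=4\pi\Lambda\int e^Hdx,\qquad\ell(x)=\tfrac12\log(1-|x|^2).$$
Since $\chi_i<2$, we have $e^H\in L^p(dx)$ for some $p>1$. Hölder's inequality then gives (H) and $\ell\in\mathcal O$. With these choices, $Z_{\mu,\gamma}=Z(t,\hbar\ell)$ and $P(t)\sigma=\nu$.

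Apply Theorem B at $f=\hbar\ell$. Replace each $a_k(t,\hbar\ell)$ by its Taylor polynomial in $\hbar$ of degree less than $n-k$. By Cauchy's estimate, this changes the $k$-th term of the sum by at most $C^{n+1}k!\,\hbar^n$. So $-\hbar\log Z_{\mu,\gamma}$ is Gevrey, with
$$A_k=\sum_{i=0}^k\frac1{i!}\,\partial_\ell^ia_{k-i}(t,0).$$
We have $\partial_\ell\rho=\rho(\ell-\mathcal G(\rho\ell))$, $\partial_\ell^2a_0=\langle\ell,\partial_\ell\rho\rangle$ and $\partial_\ell a_1=\frac12\langle\theta,\partial_\ell\rho\rangle$. Thus $A_2$ is (19) with $\theta$ replaced by $\theta+2\ell=\Theta$.

For the Laplace transform, let $J=\int G(\cdot,y)j(y)\,dy$, which is bounded. By Cameron–Martin and analytic continuation in $z$,
$$\mathbb E_{\mu,\gamma}\big[e^{zX(j)/\gamma}\big]=\exp\Big(\frac{z^2}{2\hbar}\int jJ\,dx\Big)\frac{Z(t,\hbar\ell+zJ)}{Z(t,\hbar\ell)}$$
whenever $|\operatorname{Im}z|\,\|J\|_\infty<\pi/2$. Absorb $e^{z_0J}$ into $t\sigma$ and apply Theorem B at $f=\hbar\ell+(z-z_0)J$. This gives the zero-free neighbourhood and the uniform expansion.

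In particular, the logarithm is holomorphic and $O(1/\hbar)$ on a fixed disc around $z=0$. Cauchy's estimate gives the cumulant bound. ∎

## 7. Proof of Theorem C

By (11), the coefficient of $t^k$ in $a_k(t,0)$ equals the coefficient of $\hbar^k$ in $w_k$ at $f=0$. Since $G\ge0$, all contributions to it in (9) have the same sign. We keep only the graphs with exactly $2k-1$ edges, and restrict all points to $S_0$.

To count these graphs, choose a spanning tree in one of $k^{k-2}$ ways. Then add $k$ of the remaining $\binom{k-1}2$ edges, which for $k\ge6$ can be done in at least $(k/4)^k$ ways. Each graph arises at most $4^k$ times. Hence, for $k\ge6$,
$$\big|[t^k]a_k(t,0)\big|\ge\frac{\sigma(S_0)^k\,g_0^{2k-1}\,k^{2k-2}}{16^k\,k!}\ge c^kk!\,.$$
By Cauchy's estimate, there is $t_k$ with $|t_k|=r_0/2$ and $|a_k(t_k,0)|\ge(cr_0/2)^kk!$.

With $C$ from Theorem B, put
$$v_k(t)=-\frac1k\log\frac{|a_k(t,0)|}{C^{k+1}k!}.$$
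This function is nonnegative and superharmonic on $T$, and $v_k(t_k)$ is bounded in $k$.

Every nonnegative superharmonic $v$ on $T$ satisfies $\int_0^{t_0}v\,dt\le C'v(t_k)$, with $C'$ independent of $v$ and $k$. By the Riesz decomposition, it suffices to check this for positive harmonic functions and for Green functions $g_T(\cdot,\zeta)$. Fix a compact convex neighbourhood $Q\subset T$ of $[0,t_0]\cup\{|t|\le r_0/2\}$. Harnack's inequality handles the harmonic functions and the poles $\zeta\notin Q$. For $\zeta\in Q$, the integral is bounded above and $g_T(t_k,\zeta)$ is bounded away from zero.

So $\int_0^{t_0}v_k\,dt$ is bounded. By Fatou's lemma, $\liminf_kv_k(t)<\infty$ for almost every $t\in[0,t_0]$. As $t_0$ is arbitrary, this is the lower bound. The upper bound is (12). ∎

## 8. Proof of Theorem D

We have
$$\Gamma(s)\,\hbar^s\,\mathbb E\big[M(e^{\hbar\ell})^{-s}\big]=\int_{\mathbb R}e^{s\xi}Z(e^\xi,\hbar\ell)\,d\xi.\tag{20}$$

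**The phase.** Let $\rho=P(e^\xi)$ and $\varphi(\xi)=a_0(e^\xi,0)$. These are defined for all real $\xi$, because $t_0$ is arbitrary. By (4),
$$\varphi'=\langle\rho,1\rangle,\qquad\varphi''=\langle\rho^{1/2},(1+\rho^{1/2}G\rho^{1/2})^{-1}\rho^{1/2}\rangle>0,$$
and $\varphi'\to0$ as $\xi\to-\infty$. For any $b>0$,
$$\rho\ge b\big(1+\log(\rho/b)\big),\qquad\tfrac12\langle\rho,G\rho\rangle\ge b\langle1,G\rho\rangle-\tfrac12b^2\langle1,G1\rangle .$$
Since $\log\rho=\xi-G\rho$, these give $\varphi(\xi)\ge b\xi-C_b$. So $\varphi'\to\infty$ as $\xi\to\infty$. Thus $\psi(\xi)=\varphi(\xi)-s_0\xi$ has a unique minimum $\xi_*$, which is nondegenerate.

Near $\xi_*$ choose a real-analytic coordinate $y$ with $\psi-\psi(\xi_*)=y^2/2$. Let $[\xi_-,\xi_+]$ correspond to $|y|\le\delta$, for a small fixed $\delta$.

**The tails.** Apply Lemma 2 with $\rho=P(e^{\xi_\pm+\hbar\ell})$. At $\xi=\xi_\pm+\lambda$, it bounds the integrand of (20) by
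$$\exp\Big(-\frac{\psi(\xi_\pm)+\lambda\psi'(\xi_\pm)}\hbar+C(1+|\lambda|)\Big).$$
So the integral outside $[\xi_-,\xi_+]$ is $O(e^{-(\psi(\xi_*)+\delta^2/2)/\hbar})$.

**The central part.** The rest of (20) equals
$$e^{-\psi(\xi_*)/\hbar}\int_{-\delta}^\delta e^{-y^2/2\hbar}\beta(y,\hbar)\,dy,\qquad\beta=e^{s_1\xi+\varphi(\xi)/\hbar}Z(e^\xi,\hbar\ell)\,\frac{d\xi}{dy}.$$
By Theorem B and the re-expansion in Section 6, $\beta$ is Gevrey uniformly in $y\in[-\delta,\delta]$. For small $\delta$, its coefficients $\beta_k$ are holomorphic and bounded by $C^{k+1}k!$ on the disc $|y|\le2\delta$.

Fix $n$. For $k<n$, replace $\beta_k\mathbf 1_{|y|\le\delta}$ by the Taylor polynomial of $\beta_k$ of degree less than $2(n-k)$. The error is at most $C^{n+1}k!\,|y|^{2(n-k)}$ on all of $\mathbb R$. Now use
$$\int_{\mathbb R}y^{2i}e^{-y^2/2\hbar}dy\le\sqrt{2\pi\hbar}\,(2\hbar)^i\,i!\qquad\text{and}\qquad k!\,(n-k)!\le n!\,.$$
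It follows that (20) equals $\sqrt\hbar\,e^{-\psi(\xi_*)/\hbar}F(\hbar)$, where $F$ is Gevrey and $F_0>0$.

The special case $G=0$, $\ell=0$ shows that $\Gamma(s)\hbar^s$ has the same form. Dividing and taking logarithms proves the theorem. ∎

## References

1. H. Lacoin, R. Rhodes, V. Vargas, *Semiclassical limit of Liouville field theory*, arXiv:1401.6001.
2. H. Lacoin, R. Rhodes, V. Vargas, *The semiclassical limit of Liouville conformal field theory*, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1031–1083.
3. B. Cerclé, *Around the semi-classical limit of boundary Liouville conformal field theory*, arXiv:2512.01430.
4. M. Gordina, E. Kopfer, K.-T. Sturm, *Semiclassical limit of Polyakov–Liouville measure and Q-curvature uniformization on even-dimensional manifolds*, arXiv:2606.14443.
5. L. Takhtajan, L.-P. Teo, *Quantum Liouville theory in the background field formalism I. Compact Riemann surfaces*, Comm. Math. Phys. 268 (2006).
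6. B. Gess, K. Seong, P. Tsatsoulis, *Low temperature expansion for the Euclidean $\Phi^4_2$-measure*, arXiv:2404.14539.
7. N. Berestycki, E. Powell, *Gaussian free field and Liouville quantum gravity*, arXiv:2404.16642.
8. C. Guillarmou, R. Rhodes, V. Vargas, *Polyakov's formulation of 2d bosonic string theory*, arXiv:1607.08467.
9. G. Borot, A. Guionnet, K. Kozlowski, *Large-N asymptotic expansion for mean field models with Coulomb gas interaction*, arXiv:1312.6664.
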